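# Local Primal-Dual Algorithms with Accelerated Communication and Linear Speed-Up

Claude

*Autonomous unpublished manuscript*

**Abstract**—Local gradient steps with drift correction can reduce the number of communication rounds from the condition number $\kappa$ to $\sqrt\kappa$. They can also divide the number of samples per agent by the number of agents $K$. Mangold, Durmus, Dieuleveut, and Moulines asked whether SCAFFOLD can deliver both gains at once. We answer this question with matching upper and lower bounds. For strongly convex costs with Lipschitz Hessians, at high accuracy, SCAFFOLD run at the accelerated round complexity needs $\Theta(1+\min\{K,\kappa\}/\sqrt\kappa)$ times the optimal number of samples. The two gains are therefore compatible only up to about $\sqrt\kappa$ agents. The loss disappears for every $K$ if each agent transmits the mean of its local iterates instead of the last one. A counterexample shows that, without regularity of the Hessians, neither version gains from additional agents in the accelerated regime.

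**Index Terms**—Federated optimization, SCAFFOLD, local updates, primal-dual methods, linear speed-up, lower bounds.

## I. Introduction

A server and $K$ agents cooperate to find

$$
w^\star=\arg\min_{w\in\mathbb R^M}\ \frac1K\sum_{k=1}^K J_k(w). \tag{1}
$$

Agent $k$ has access only to stochastic gradients $\nabla J_k(w)+s_k(w;\xi)$, each of which consumes one fresh sample $\xi$. We use the following conditions.

**Assumption 1 (Costs).** Each $J_k$ is $\nu$-strongly convex and has a $\delta$-Lipschitz gradient, where $0<\nu\le\delta$.

**Assumption 2 (Hessians).** Each $J_k$ has a Hessian $\Lambda_k$ at $w^\star$, and for all $w$,

$$
\|\nabla J_k(w)-\nabla J_k(w^\star)-\Lambda_k(w-w^\star)\|\le q\|w-w^\star\|^2 .
$$

**Assumption 3 (Noise).** The samples are independent across agents and i.i.d. over time. There are constants $\sigma>0$ and $\beta\ge0$ such that, for all $w$, $\mathbb E\,s_k(w;\xi)=0$ and

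$$
\mathbb E\|s_k(w^\star;\xi)\|^4\le\sigma^4,\qquad
\mathbb E\|s_k(w;\xi)-s_k(w^\star;\xi)\|^4\le\beta^4\|w-w^\star\|^4 .
$$

These conditions are implied by those of [5], namely bounded third derivatives, smooth sample losses, and sixth noise moments. Given the initial point $w_0$, let $D>0$ satisfy

$$
\|w_0-w^\star\|^2+\frac1{K\nu\delta}\sum_{k=1}^K\|\nabla J_k(w^\star)\|^2\le D^2. \tag{2}
$$

For a target mean-square error $\varepsilon$, define

$$
\kappa=\frac\delta\nu,\qquad \chi=\min\{K,\kappa\},\qquad L=\ln\frac{D^2}\varepsilon,\qquad T_\varepsilon=\frac{\sigma^2}{\nu^2K\varepsilon}.
$$

A method has *linear speed-up* if it reaches error $\varepsilon$ with $O(T_\varepsilon)$ samples per agent. It is *accelerated* if it uses $O(\sqrt\kappa L)$ rounds. The hidden constants are absolute, and $\varepsilon$ may be taken small relative to the problem constants.

### A. Related Works

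SCAFFOLD [2] corrects local stochastic gradient steps with control variates. Its original analysis gives linear speed-up, using a large server step-size, with $\tilde O(\kappa)$ rounds. ProxSkip [3] communicates at random times and is accelerated when gradients are exact. Its authors identify the lack of linear speed-up as the main limitation of their stochastic analysis. The work [4] obtains $\tilde O(\sqrt\kappa)$ rounds with noisy gradients, again without a gain from $K$.

Linear speed-up was later proved for local exact diffusion [6] and for ProxSkip [7], but not together with the accelerated round count. Closest to us is [5], which proves it for SCAFFOLD without a server step-size. That analysis requires $\mu H(\delta+\nu)\le1$, where $\mu$ is the step-size and $H$ is the number of local steps, so its round count grows at least linearly in $\kappa$. Section 4.3 of [5] asks whether $\kappa$ can be reduced to $\sqrt\kappa$ while keeping the linear speed-up.

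Other recent works treat quadratic costs with any number of local steps [8], probabilistic local updates with a non-smooth term [9], strong convexity of the average cost only [10], and Hessian similarity [11]. To our knowledge, none answers this question. Minibatch methods with momentum do achieve both properties [12], and the order $\sqrt\kappa\log(1/\varepsilon)$ is optimal for span-based methods even with exact gradients [13]. The question is whether local steps can take the place of momentum.

Our starting point is the primal-dual analysis of Alghunaim, Ryu, Yuan, and Sayed [1]. They add the squared primal and dual errors so that the cross terms cancel, which leaves only the local computation to be estimated. Their work has one local step and no noise. Its connection to local methods was observed in [6], and the same energy appears in [3], [5].

We also borrow linearization with iterate averaging [14], suffix averaging [15], the treatment of noise amplification as a system norm [16], and Assouad's method [17]. Our counterexample builds on the iterate bias of local SGD found in [18], [19].

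### B. Contribution

We study a recursion in which each agent takes $H$ local steps and transmits the mean of its last $m$ iterates. SCAFFOLD is the case $m=1$. There are three results.

First, we determine the worst-case leading noise term for every $m$, up to an absolute constant (Theorems 1 and 2). For $m=1$, this settles the question of [5]: acceleration and linear speed-up are compatible if and only if $\chi=O(\sqrt\kappa)$. The negative part holds for quadratic costs and covers server step-sizes, averaged outputs, and ProxSkip.

Second, the choice $m=H$ has both properties for every $K$, with no momentum and no additional communication.

Third, Assumption 2 cannot be dropped from either positive result (Theorem 3).

**Table I.** Orders of rounds and of samples per agent, for small $\varepsilon$.

| Method | Rounds | Samples per agent |
|---|---|---|
| ProxSkip [4] | $\tilde O(\sqrt\kappa)$ | no gain from $K$ |
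| SCAFFOLD [5] | at least linear in $\kappa$ | proportional to $1/K$ |
| SCAFFOLD, this work, any $R\ge\sqrt\kappa$ | $RL$ | $\Theta\big((1+\chi/R)\,T_\varepsilon\big)$ |
| $m=H$, this work | $\sqrt\kappa L$ | $\Theta(T_\varepsilon)$ |

### C. Notation

For a stacked vector $\boldsymbol x=\mathrm{col}\{x_k\}_{k=1}^K$, we write $|\boldsymbol x|^2=\frac1K\sum_k\|x_k\|^2$. For a random vector, $\|x\|_{L^p}=(\mathbb E\|x\|^p)^{1/p}$, with $|\cdot|$ used for stacked vectors. Scalar functions act on symmetric matrices through their eigenvalues. The symbol $^*$ denotes conjugate transposition. The letters $C$ and $c$ denote positive absolute constants.

## II. Unified Local Algorithm

### A. General Primal-Dual Framework

Fix a step-size $0<\mu\le1/\delta$ and integers $1\le m\le H$. Let $\pi_h=1/m$ for $H-m<h\le H$, and $\pi_h=0$ otherwise. Define

$$
\bar h=\sum_h h\pi_h=H-\frac{m-1}2,\qquad \tau=\mu\bar h,\qquad\text{so that}\quad \frac{\mu H}2\le\tau\le\mu H .
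$$

Start from $y_{k,0}=0$. In round $i=1,2,\dots$, agent $k$ sets $u_{k,0}=w_{i-1}$, and the algorithm computes

$$
u_{k,h}=u_{k,h-1}-\mu\Big(\nabla J_k(u_{k,h-1})+s_k(u_{k,h-1};\xi_{k,i,h})+\frac{y_{k,i-1}}\tau\Big),\quad 1\le h\le H, \tag{3a}
$$

$$
z_{k,i}=\sum_h\pi_hu_{k,h},\qquad w_i=\frac1K\sum_kz_{k,i},\qquad y_{k,i}=y_{k,i-1}+z_{k,i}-w_i. \tag{3b}
$$

After an even number $N$ of rounds, the output is $\bar w_N=\frac2N\sum_{i=N/2+1}^Nw_i$. Each agent has then used $HN$ samples.

### B. Specific Instances

1. **Exact diffusion.** For $H=1$, recursion (3) is the framework of [1] on a complete graph, with $\bar{\mathcal A}$ the averaging projector, $\mathcal B=I-\bar{\mathcal A}$, and $\mathcal C=0$.
2. **SCAFFOLD.** For $m=1$, it is Algorithm 1 of [5], with control variates $y_k/\tau$. This is Option II of [2] with full participation and unit server step-size.
3. **Averaged SCAFFOLD.** For $m=H$, the message $z_{k,i}$ is the mean of the local iterates.

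**Remark 1 (Communication cost).** For every $m$, an agent sends one vector and receives one vector per round. Forming $z_{k,i}$ requires only a running sum.

## III. Stability

Without noise, $w^\star$ and $y_k^\star=-\tau\nabla J_k(w^\star)$ form a fixed point of (3). A tilde denotes the error: $\tilde y_k=y_k-y_k^\star$, while $w^\star$ is subtracted from $w$, $u$, and $z$.

We have $\sum_k\tilde y_{k,i}=0$ and $\tilde w_i+\tilde y_{k,i}=\tilde z_{k,i}+\tilde y_{k,i-1}$. The cancellation used in [1] therefore takes the form

$$
V_i:=\|\tilde w_i\|^2+|\tilde{\boldsymbol y}_i|^2=|\tilde{\boldsymbol z}_i+\tilde{\boldsymbol y}_{i-1}|^2 . \tag{4}
$$

In Sections III and IV we assume $\tau\le1/\sqrt{\nu\delta}$ and write

$$
\theta=\nu\tau,\qquad\gamma=\theta/44 .
$$

Then $\theta\le1$, $\delta\tau\le1/\theta$, and $V_0\le D^2$.

We need one fact about the weights. Let $S_h=\sum_{j\ge h}\pi_j$ and $\Omega_j=\sum_{h=1}^j(S_h-\bar h\pi_h)$. With $p=H-m$, direct summation gives

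$$
\Omega_j=j\quad(j\le p),\qquad \Omega_{p+l}=\Big(1-\frac lm\Big)\Big(p+\frac l2\Big)\quad(0\le l\le m).
$$

Hence $\Omega_j\ge0$ for all $j$, $\Omega_H=0$, and $\Omega_j\ge j/4$ for $j<\bar h$. Summation by parts gives, for any sequence $\phi_h$,

$$
\sum_{h=1}^HS_h\phi_h-\bar h\sum_{h=1}^H\pi_h\phi_h=\sum_{j=1}^{H-1}\Omega_j(\phi_j-\phi_{j+1}). \tag{5}
$$

The next two lemmas are tools. They will control the initial error and the higher-order terms.

**Lemma 1 (Noise-free round).** Under Assumption 1, a round without noise satisfies, for every $k$,

$$
\|\tilde z_{k,i}+\tilde y_{k,i-1}\|^2\le(1-2\gamma)^2\big(\|\tilde w_{i-1}\|^2+\|\tilde y_{k,i-1}\|^2\big).
$$

*Proof.* Drop the tildes and the indices $k,i$. Let

$$
f(u)=J_k(w^\star+u)-J_k(w^\star)-\nabla J_k(w^\star)^{\mathsf T}u,\qquad \phi(u)=f(u)+y^{\mathsf T}u/\tau .
$$

The local steps are gradient steps on $\phi$ from $u_0=w$. Put $\phi_h=\phi(u_h)$ and $e_h=\nabla\phi(u_h)$. The gradient step is nonexpansive, so $\|e_h\|$ is nonincreasing.

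A convex function with $\delta$-Lipschitz gradient satisfies [20, Theorem 2.1.5]

$$
\phi(u)\ge\phi(u')+\nabla\phi(u')^{\mathsf T}(u-u')+\tfrac1{2\delta}\|\nabla\phi(u)-\nabla\phi(u')\|^2 .
$$

Taking $(u,u')=(u_{h-1},u_h)$ and using $\mu\le1/\delta$, we get

$$
\phi_{h-1}-\phi_h\ge\tfrac\mu2\big(\|e_{h-1}\|^2+\|e_h\|^2\big)\ge\mu\|e_h\|^2. \tag{6}
$$

Convexity and $\phi(0)=0$ give $e_{h-1}^{\mathsf T}u_{h-1}\ge\phi_{h-1}$. Together with the first inequality in (6), this yields

$$
\|u_h\|^2\le\|u_{h-1}\|^2-2\mu\phi_h-\mu^2\|e_h\|^2 .
$$

Summing and then averaging with the weights $\pi_h$,

$$
\|z\|^2\le\|w\|^2-2\mu\sum_hS_h\phi_h-\mu^2\sum_hS_h\|e_h\|^2 .
$$

Let $h_0=\lceil\bar h\rceil$, so that $S_h\ge1/2$ for $h\le h_0$. By (5) and (6), the two subtracted terms total at least

$$
2\tau\sum_h\pi_h\phi_h+\mu^2\Big(\frac{h_0(h_0-1)}4+\frac{h_0}2\Big)\|e_{h_0}\|^2\ \ge\ 2y^{\mathsf T}z+E_1+E_2,
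$$

where $E_1=2\tau\sum_h\pi_hf(u_h)$ and $E_2=\tau^2\|e_{h_0}\|^2/4$. Therefore

$$
\|z+y\|^2+E_1+E_2\le\|w\|^2+\|y\|^2. \tag{7}
$$

Strong convexity gives $\theta\|z\|^2\le E_1$. Since $S_{h_0}\ge1/2$ and $f\ge0$, some $h\ge h_0$ has $f(u_h)\le E_1/\tau$. For this $h$, use $y=\tau e_h-\tau\nabla f(u_h)$ and $\|\nabla f\|^2\le2\delta f$ to obtain

$$
\|y\|\le2\sqrt{E_2}+\sqrt{2\delta\tau E_1}.
$$

It follows that

$$
\theta\|z+y\|^2\le\big((1+\sqrt2)\sqrt{E_1}+2\sqrt{E_2}\big)^2\le10(E_1+E_2).
$$

Insert this into (7) and note that $(1+\theta/10)^{-1}\le(1-\theta/22)^2$. ∎

**Lemma 2 (Fourth moments).** Under Assumptions 1 and 3, if $H\ge(500\beta/\nu)^2$, then all local iterates in round $i$ satisfy

$$
\|\tilde{\boldsymbol u}_h\|_{L^4}\le\rho_i:=3(1-\gamma)^{i-1}D+\frac{665\,\sigma}{\nu\sqrt H}.
$$

*Proof.* See Appendix A. ∎

## IV. Linear Speed-Up

Lemma 2 shows no gain from $K$, because the energy includes the individual dual errors, which are not averaged over agents. To see the gain, we compute how the noise of one agent reaches the server.

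For $\lambda\in[\nu,\delta]$, put $r=1-\mu\lambda$ and define

$$
a(\lambda)=\sum_h\pi_hr^h,\qquad c_j(\lambda)=\frac1{\bar h}\sum_{h\ge j}\pi_hr^{h-j},\qquad b(\lambda)=\sum_{j=1}^Hc_j(\lambda)=\frac{1-a(\lambda)}{\lambda\tau}.
$$

For a complex number $\zeta$ with $|\zeta|=1$, let

$$
P=\frac1{1-\zeta(1-b)},\qquad g=(1-\zeta a)P .
$$

**Lemma 3 (Scalar bounds).** For every $\lambda\in[\nu,\delta]$,

$$
\frac1{1+\lambda\tau}\le b\le1,\qquad 0\le c_j\le\frac2H,\qquad \sum_jc_j^2\le\frac{2b^2}H\Big(1+\min\Big\{\lambda\tau,\frac Hm\Big\}\Big), \tag{8}
$$

$$
|bP|\le1,\qquad \operatorname{Re}g\ge\frac\theta2,\qquad \operatorname{Re}g\ge\lambda\tau|bP|^2. \tag{9}
$$

The bounds (8) hold without any restriction on $\tau$.

*Proof.* See Appendix B. ∎

The factor that governs both our upper and lower bounds is

$$
\Gamma=1+\min\Big\{\chi\nu\tau,\ \frac Hm\Big\}. \tag{10}
$$

**Theorem 1 (Mean-square error).** Let Assumptions 1–3 hold. If $\mu\le1/\delta$, $\tau\le1/\sqrt{\nu\delta}$, and $H\ge(500\beta/\nu)^2$, then

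$$
\begin{aligned}
\|\bar w_N-w^\star\|_{L^2}\le{}&\sqrt{\frac{32\,\Gamma\sigma^2}{\nu^2KHN}}
+C\Big(D+\frac{q\sqrt KD^2}\nu\Big)e^{-\nu\tau N/88}\\
&+\frac CH\Big(\frac{\beta\sigma}{\nu^2}+\frac{q\sqrt K\sigma^2}{\nu^3}\Big).
\end{aligned} \tag{11}
$$

*Proof.* **Step 1: linearization.** Write (3a) as

$$
\tilde u_{k,h}=(I-\mu\Lambda_k)\tilde u_{k,h-1}-\frac\mu\tau\tilde y_{k,i-1}-\mu\big(d^0_{k,i,h}+d^1_{k,i,h}+d^2_{k,i,h}\big).
$$

Here $d^0=s_k(w^\star;\xi_{k,i,h})$ is the noise at the solution, $d^1=s_k(u_{k,h-1};\xi_{k,i,h})-d^0$, and $d^2$ is the remainder in Assumption 2 at $u_{k,h-1}$. Define

$$
n^l_{k,i}=\tau\sum_jc_j(\Lambda_k)\,d^l_{k,i,j}\quad(l=0,1,2),\qquad n_{k,i}=n^0_{k,i}+n^1_{k,i}+n^2_{k,i}.
$$

A subscript $k$ on $a,b,P,g$ means evaluation at $\Lambda_k$. Unrolling the local steps gives

$$
\tilde w_i+\tilde y_{k,i}=a_k\tilde w_{i-1}+(I-b_k)\tilde y_{k,i-1}-n_{k,i},\qquad\sum_k\tilde y_{k,i}=0. \tag{12}
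$$

This is a linear system with input $\boldsymbol n_i$. Apply (4) and Lemma 1 to the quadratic costs with Hessians $\Lambda_k$. Every solution of (12), for any input, then satisfies

$$
\sqrt{V_i}\le(1-2\gamma)\sqrt{V_{i-1}}+|\boldsymbol n_i|. \tag{13}
$$

Split $\tilde w_i=x_i+x_i'$. The term $x_i$ is the response to $\boldsymbol n^0$ from the zero state. The term $x_i'$ is the response to $\boldsymbol n^1+\boldsymbol n^2$ from the true initial state.

**Step 2: the transfer function.** Consider (12) with zero initial state and a finitely supported input. By (13), the series $\hat w=\sum_i\tilde w_i\zeta^i$ converges on $|\zeta|=1$, and so do the analogous series $\hat y_k$ and $\hat n_k$. Equation (12) becomes

$$
g_k\hat w+\hat y_k=-P_k\hat n_k .
$$

Averaging over $k$ removes the dual variables:

$$
G\hat w=-\frac1K\sum_kP_k\hat n_k,\qquad G=\frac1K\sum_kg_k .
$$

Let $Q=(G+G^*)/2=\frac1K\sum_k(\operatorname{Re}g)(\Lambda_k)$. By (9), we have $Q\succeq\frac\theta2I$, so $G$ is invertible. We also have $Q\succeq\frac\tau K\Lambda_k|b_kP_k|^2$ for each $k$. Averaging these two bounds and using $|bP|\le1$,

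$$
Q\succeq\frac\theta4\Big(I+\frac{\Lambda_k}{K\nu}\Big)|b_kP_k|^2. \tag{14}
$$

The Hessians of different agents need not commute for this to hold.

If $Gx=v$, then

$$
x^*Qx=\operatorname{Re}(x^*v)\le(x^*Qx)^{1/2}(v^*Q^{-1}v)^{1/2},
$$

and so $\|x\|^2\le\frac2\theta v^*Q^{-1}v$. Taking $v=P_kn$ for a real vector $n$ and using (14), we find

$$
\|G^{-1}P_kn\|^2\le\frac8{\theta^2}\,n^{\mathsf T}b_k^{-2}\Big(I+\frac{\Lambda_k}{K\nu}\Big)^{-1}n .
$$

For fixed $k$, the vectors $d^0_{k,i,j}$ are i.i.d. and centered, and their covariance has trace at most $\sigma^2$. Hence (8) gives, uniformly in $\zeta$,

$$
\mathbb E\|G^{-1}P_kn^0_{k,i}\|^2
\le\frac{16\sigma^2}{\nu^2H}\max_{\nu\le\lambda\le\delta}\frac{1+\min\{\lambda\tau,H/m\}}{1+\lambda/(K\nu)}
\le\frac{16\,\Gamma\sigma^2}{\nu^2H}. \tag{15}
$$

The last step uses $\lambda/(1+\lambda/(K\nu))\le\min\{\delta,K\nu\}=\chi\nu$.

**Step 3: the leading term.** Write $G^{-1}P_k=\sum_{t\ge0}F_{k,t}\zeta^t$, and set $F_{k,t}=0$ for $t<0$. Let $\alpha_i=2/N$ for $N/2<i\le N$, and $\alpha_i=0$ otherwise. Then

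$$
\sum_i\alpha_ix_i=-\frac1K\sum_k\sum_{j\ge1}\Big(\sum_i\alpha_iF_{k,i-j}\Big)n^0_{k,j}.
$$

The vectors $n^0_{k,j}$ are independent and centered, and their law does not depend on $j$. Extend the resulting sum of variances to all $j\in\mathbb Z$ and apply Parseval's identity, with $\zeta=e^{\mathrm i\omega}$:

$$
\mathbb E\Big\|\sum_i\alpha_ix_i\Big\|^2
\le\frac1{K^2}\sum_k\int_0^{2\pi}\Big|\sum_i\alpha_i\zeta^{-i}\Big|^2\,\mathbb E\|G^{-1}P_kn^0_{k,1}\|^2\,\frac{d\omega}{2\pi}.
$$

Since $\sum_i\alpha_i^2=2/N$, bound (15) shows that the right side is at most $32\Gamma\sigma^2/(\nu^2KHN)$.

**Step 4: the remainder.** Within a round, the vectors $d^1$ are martingale differences. Also,

$$
|\boldsymbol d^2_{i,h}|\le q\Big(\frac1K\sum_k\|\tilde u_{k,h-1}\|^4\Big)^{1/2}\le q\sqrt K\,|\tilde{\boldsymbol u}_{h-1}|^2 .
$$

Lemma 2 and $c_j\le2/H$ therefore give

$$
\|\boldsymbol n^1_i\|_{L^2}\le\frac{2\tau\beta\rho_i}{\sqrt H},\qquad\|\boldsymbol n^2_i\|_{L^2}\le2\tau q\sqrt K\rho_i^2 .
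$$

By (13),

$$
\|x_i'\|_{L^2}\le(1-2\gamma)^iD+2\theta\sum_{j=1}^i(1-2\gamma)^{i-j}\Big(\frac{\beta\rho_j}{\nu\sqrt H}+\frac{q\sqrt K\rho_j^2}\nu\Big).
$$

Now use $\theta=44\gamma$, $\beta\le\nu\sqrt H$, and

$$
\sum_{j=1}^i(1-2\gamma)^{i-j}\le\frac1{2\gamma},\qquad\sum_{j=1}^i(1-2\gamma)^{i-j}(1-\gamma)^{j-1}\le\frac{(1-\gamma)^i}\gamma .
$$

For $i>N/2$, these bound $\|x_i'\|_{L^2}$ by the last two terms of (11). The triangle inequality completes the proof. ∎

**Corollary 1 (Sufficient rounds and samples).** Fix $R\ge\sqrt\kappa$. There is an $\varepsilon_0>0$, depending only on $R,K,\nu,\delta,q,\sigma,\beta,D$, with the following property. For every $\varepsilon\le\varepsilon_0$, recursion (3) with suitable $\mu$ and $H$ achieves $\mathbb E\|\bar w_N-w^\star\|^2\le\varepsilon$ in $N=2\lceil44RL\rceil$ rounds, with

$$
HN\le65\Big(1+\frac\chi R\Big)T_\varepsilon\quad\text{if }m=1,\qquad HN\le130\,T_\varepsilon\quad\text{if }m=H .
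$$

*Proof.* Let $\Gamma_0=1+\chi/R$ in the first case and $\Gamma_0=2$ in the second. Choose

$$
\tau=\frac1{\nu R},\qquad H=\Big\lceil\frac{64\,\Gamma_0T_\varepsilon}N\Big\rceil,\qquad\mu=\frac\tau{\bar h}.
$$

Then $\Gamma\le\Gamma_0$. As $\varepsilon\to0$, we have $H\to\infty$, so the conditions of Theorem 1 and the stated bounds on $HN$ eventually hold. The first term of (11) is at most $\sqrt{\varepsilon/2}$. For fixed problem constants, the other two are $O(\varepsilon L)=o(\sqrt\varepsilon)$. ∎

With $R=\sqrt\kappa$, averaged SCAFFOLD is accelerated and has linear speed-up for every $K$. Ordinary SCAFFOLD has both properties when $\chi=O(\sqrt\kappa)$. We show next that this restriction is necessary.

## V. Limits on the Speed-Up

### A. Lower Bound

Let $\mathcal H$ be any algorithm of the following form, with fixed $\mu\le1/\delta$ and fixed $m$.

- The round lengths $H_1,H_2,\dots$ are deterministic, or are drawn in advance independently of the problem and the samples. The expected number of rounds is at most $N$, and their expected total length is at most $T$.
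- In round $i$, the server gives each agent a starting point and a correction vector. Both may depend arbitrarily on past messages.
- Each agent takes $H_i$ stochastic gradient steps of size $\mu$, with the correction added to every gradient. It returns the mean of its last $\min\{m,H_i\}$ iterates.
- The output $w_{\rm out}$ is an arbitrary function of the messages.

This class contains (3), its variants with a server step-size or server momentum, and ProxSkip.

**Theorem 2 (Lower bound).** Let

$$
\bar n=\min\Big\{T,\ N\Big(m+\frac2{\mu\chi\nu}\Big)\Big\}.
$$

For every such $\mathcal H$, there is a problem with quadratic costs in dimension $M=K$, satisfying (2) and Assumptions 1–3 with $q=\beta=0$, on which

$$
\mathbb E\|w_{\rm out}-w^\star\|^2\ge\min\Big\{\frac{\sigma^2}{128\,\nu^2K\bar n},\ \frac{D^2}{4K}\Big\}. \tag{16}
$$

For $N$ rounds of equal length $H\ge m$, the first entry of the minimum is at least $\Gamma\sigma^2/(512\,\nu^2KHN)$.

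*Proof.* By translation, take $w_0=0$. Put $\lambda=\chi\nu$ and $\ell=\lambda+(K-1)\nu\le2K\nu$. For $\vartheta\in\{-t,t\}^K$, define

$$
J_k(w)=\frac\nu2\|w\|^2+\frac{\lambda-\nu}2w(k)^2-\ell\,\vartheta_kw(k).
$$

The noise of agent $k$ acts only on coordinate $k$, and is centered Gaussian with variance $\sigma^2/2$. Assumptions 1–3 hold. Direct calculation gives

$$
w^\star=\vartheta,\qquad\frac1K\sum_k\|\nabla J_k(w^\star)\|^2=(K-1)\nu^2\|\vartheta\|^2 .
$$

Thus (2) holds whenever $t\le D/K$.

Condition on the round lengths, and consider one message of agent $k$. Its coordinates other than $k$ are known to the server in advance. Coordinate $k$ equals a known quantity plus

$$
\sum_j\omega_j(\ell\vartheta_k-s_j),\qquad\omega_j=\mu\sum_{h\ge j}\pi_hr^{h-j},\qquad r=1-\mu\lambda .
$$

Here $s_j$ are the scalar noises and $\pi_h$ are the averaging weights of that round. The message is therefore equivalent to one Gaussian observation of $\ell\vartheta_k$ with variance $\sigma^2/(2n_i)$, where

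$$
n_i=\frac{(\sum_j\omega_j)^2}{\sum_j\omega_j^2}.
$$

These observations are independent. By induction on the rounds, the output depends on $\vartheta$ only through them.

The Cauchy–Schwarz inequality gives $n_i\le H_i$. It also shows that this ratio is at most the sum of the corresponding ratios over any partition of the indices. The last $\min\{m,H_i\}$ indices contribute at most $m$. The remaining $p$ weights either vanish or form a geometric sequence, which contributes

$$
\frac{(1+r)(1-r^p)}{(1-r)(1+r^p)}\le\frac2{\mu\lambda}.
$$

Consequently, $\mathbb E\sum_in_i\le\bar n$.

Changing the sign of one $\vartheta_k$ changes the joint law of the lengths and observations by a Kullback–Leibler divergence of at most $4\ell^2t^2\bar n/\sigma^2$. This is at most $1/2$ for

$$
t^2=\min\Big\{\frac{\sigma^2}{32K^2\nu^2\bar n},\ \frac{D^2}{K^2}\Big\}.
$$

By Pinsker's inequality, the total variation distance is then at most $1/2$. For uniformly random $\vartheta$, each coordinate of the output fails to have the correct sign with probability at least $1/4$. The average risk is thus at least $Kt^2/4$, so some $\vartheta$ satisfies (16).

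For equal lengths, $\tau\le\mu H$ gives

$$
\bar n\le HN\min\Big\{1,\ \frac mH+\frac2{\lambda\tau}\Big\}\le HN\min\Big\{1,\ \frac3{\Gamma-1}\Big\}\le\frac{4HN}\Gamma .
$$

This proves the last claim. ∎

The leading term of Theorem 1 is therefore sharp. The proof also identifies the cause of the loss. Along a direction of curvature $\lambda$, the last local iterate retains only about $1/(\mu\lambda)$ samples, however many were drawn. This is costly when the direction is steep for one agent and flat for the average cost.

To bound the number of rounds, we also allow a server step-size $\eta>0$, as in [2]. With $\bar z_i=\frac1K\sum_kz_{k,i}$, the updates become

$$
w_i=w_{i-1}+\eta(\bar z_i-w_{i-1}),\qquad y_{k,i}=y_{k,i-1}+z_{k,i}-\bar z_i .
$$

Call $(\mu,H,\eta)$ *stable* if $\mu\le1/\delta$ and the noise-free iterates are bounded on every problem satisfying Assumption 1.

**Corollary 2 (Necessary rounds and samples).** Let $\varepsilon$ be small enough that $\varepsilon<D^2/(4K)$ and $T_\varepsilon\ge512\chi L$. Run SCAFFOLD with stable parameters, and output any convex combination of $w_0,\dots,w_N$. If the mean-square error is at most $\varepsilon$ on all quadratic problems satisfying (2) and Assumptions 1–3, then

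$$
HN\ge\frac{T_\varepsilon}{4096}\max\Big\{1,\ \chi\min\Big\{1,\frac LN\Big\}\Big\}. \tag{17}
$$

*Proof.* Theorem 2 gives $HN\ge\Gamma T_\varepsilon/512$. In particular, $H\ge\chi L/N$.

Consider the noise-free problem with $J_k(w)=\frac\lambda2\|w-w^\star\|^2$ for all $k$ and $\|\tilde w_0\|=D$. The dual variables remain zero, and

$$
\tilde w_i=\big(1-\eta\lambda\tau b(\lambda)\big)^i\tilde w_0 .
$$

Stability at $\lambda=\delta$, together with (8), implies $\eta\tau\le2(\tau+1/\delta)$. Hence

$$
\psi:=\eta\nu\tau b(\nu)\le2\Big(\nu\tau+\frac1\kappa\Big)\le\frac{2(1+\chi\nu\tau)}\chi .
$$

Now take $\lambda=\nu$. If $\psi\le1/2$, every convex combination of the iterates is at distance at least $De^{-2\psi N}$ from $w^\star$, which forces $\psi\ge L/(4N)$. In all cases, then, $\psi\ge\frac14\min\{1,L/N\}$. It follows that

$$
\Gamma=\min\{1+\chi\nu\tau,\ 1+H\}\ge\frac\chi8\min\Big\{1,\frac LN\Big\}.
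$$

Since also $\Gamma\ge1$, we obtain (17). ∎

Suppose that $N\le A\sqrt\kappa L$ and $HN\le AT_\varepsilon$ for some $A\ge1$. Then (17) gives $\chi\le4096A^2\sqrt\kappa$. Together with Corollary 1, this answers the question of [5].

At the accelerated round count, the best worst-case speed-up of SCAFFOLD over the single-agent cost $\sigma^2/(\nu^2\varepsilon)$ has order

$$
\begin{cases}
K,&K\le\sqrt\kappa,\\
\sqrt\kappa,&\sqrt\kappa\le K\le\kappa,\\
K/\sqrt\kappa,&K\ge\kappa.
\end{cases}
$$

In particular, for large $\kappa$ and $K\ge\kappa$, full linear speed-up requires order $\kappa L$ rounds.

**Remark 2 (Random communication).** The same trade-off holds for ProxSkip. Run it for $T$ local steps with $N$ expected rounds, and output a convex combination of the communicated averages. Impose the accuracy conditions of Corollary 2. Theorem 2 gives $T\ge\bar n\ge T_\varepsilon/128\ge L$. On identical noise-free costs of curvature $\nu$, the method is gradient descent, so the argument above gives $\mu\nu\ge L/(4T)$. Therefore

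$$
\bar n\le\frac{3N}{\mu\chi\nu}\le\frac{12NT}{\chi L},
$$

and $NT\ge\chi L\,T_\varepsilon/1536$.

### B. Counterexample without Hessian Regularity

We return to recursion (3), with any $m$.

**Theorem 3 (No speed-up).** Let $\kappa\ge3$, $H\ge3$, and $1/N\le\nu\tau\le1/12$. There is a problem in $\mathbb R^2$ with identical costs, depending only on $\nu,\delta,\tau,\sigma$, that satisfies Assumptions 1 and 3 with $\beta=0$ and has the following property. For every $K$ and $m$, recursion (3) started at $w_0=w^\star$ satisfies

$$
\mathbb E\|\bar w_N-w^\star\|^2\ge c\,\frac{\sigma^2}{\nu^2HN}\min\Big\{1,\frac\kappa N\Big\}.
$$

The same bound holds for $w_N$.

*Proof.* Let $\lambda=\min\{\delta/3,\,1/(12\tau)\}\ge\nu$ and $\alpha=\sqrt{\nu/\lambda}$. Give every agent the cost

$$
J(x,t)=\frac\nu2(x^2+t^2)+\frac\lambda2\Big[(x-\alpha t)_+^2+(-x-\alpha t)_+^2\Big].
$$

It is $\nu$-strongly convex and is minimized at zero. Its gradient has Lipschitz constant at most $3\lambda\le\delta$. Since $(x-\alpha t)_++(-x-\alpha t)_+\ge|x|-\alpha t$,

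$$
\partial_tJ(x,t)\le2\nu t-\sqrt{\nu\lambda}\,|x|. \tag{18}
$$

Let the noise be centered Gaussian with variance $\sigma^2/2$, acting on $x$ only.

Condition on the state at the start of a round, and fix an agent. Let $\hat u_h$ be its noise-free local trajectory from that state. Nonexpansiveness gives $\mathbb E\|u_h-\hat u_h\|^2\le h\mu^2\sigma^2/2$. Moreover,

$$
u_h=\hat u_h-\mu\sum_{j\le h}s_j-\mu\sum_{j<h}\big(\nabla J(u_j)-\nabla J(\hat u_j)\big).
$$

Adding a constant cannot decrease the mean absolute value of a centered Gaussian variable. Since $3\lambda\mu H\le1/2$, the first coordinate satisfies

$$
\mathbb E|x_h|\ge\frac{\mu\sigma\sqrt h}{\sqrt2}\Big(\sqrt{\frac2\pi}-\frac12\Big)\ge\frac{\mu\sigma\sqrt h}5 .
$$

Let $\bar t_h$ be the expected second coordinate of $u_{k,h}$, averaged over the agents. The dual variables sum to zero, so (18) gives

$$
\bar t_h\ge(1-2\mu\nu)\bar t_{h-1}+\tfrac15\mu^2\sigma\sqrt{\nu\lambda(h-1)} .
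$$

Unroll this inequality and average it with the weights $\pi_h$. We use $(1-2\mu\nu)^H\ge2/3$ and $\sum_h\pi_h(1-2\mu\nu)^h\ge1-2\nu\tau$. Jensen's inequality and $\bar h\ge2$ also give

$$
\sum_h\pi_h\sum_{j<h}\sqrt j\ \ge\ \tfrac23(\bar h-1)^{3/2}\ \ge\ \tfrac23(\bar h/2)^{3/2}.
$$

By induction, $t_i=\mathbb E\,w_i(2)$ is nonnegative and satisfies

$$
t_i\ge(1-2\nu\tau)t_{i-1}+\frac\sigma{32}\sqrt{\nu\lambda\mu}\;\tau^{3/2}.
$$

For $i>N/2$, this yields

$$
t_i\ge(1-e^{-1})\frac\sigma{64}\sqrt{\frac{\lambda\tau\mu}\nu}.
$$

Finally, $\mu\ge\tau/H\ge1/(\nu HN)$ and $\lambda\tau\ge\frac1{12}\min\{1,\kappa/N\}$. The mean-square error is at least the squared bias, which proves the claim. ∎

For $N\le\kappa$, this lower bound has the order of the error that one agent attains with its own $HN$ samples.

## VI. Concluding Remarks

We determined the trade-off between rounds and samples for SCAFFOLD. Acceleration and linear speed-up can be combined for up to about $\sqrt\kappa$ agents. Beyond that point, the last local iterate discards too much of the sampled information. Transmitting the local mean removes this loss, provided the Hessians are regular at the solution.

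The results concern constant parameters and full participation. The upper bounds are for the tail-averaged server output, and we have not optimized the higher-order terms in (11), which determine $\varepsilon_0$. Step-size schedules, client sampling, and sparse networks remain to be studied.

## Appendix A: Proof of Lemma 2

Let $X$ and $Z$ be random vectors with $\mathbb E[Z\mid X]=0$. Expanding the fourth power gives

$$
\mathbb E\|X+Z\|^4\le\mathbb E\|X\|^4+8\,\mathbb E\|X\|^2\|Z\|^2+3\,\mathbb E\|Z\|^4 .
$$

Hence

$$
\|X+Z\|_{L^4}^2\le\|X\|_{L^4}^2+4\|Z\|_{L^4}^2. \tag{19}
$$

Put $v_i=(\mathbb EV_i^2)^{1/4}$ and $\varsigma=\sigma/(\nu\sqrt H)$. All fourth moments below are finite, by induction and Assumption 3.

In round $i$, let $\hat{\boldsymbol u}_h$ be the error trajectory obtained without noise from the same state. Nonexpansiveness and $\mu H\le2\tau$ give

$$
|\hat{\boldsymbol u}_h|\le\|\tilde w_{i-1}\|+2|\tilde{\boldsymbol y}_{i-1}|\le\sqrt{5V_{i-1}} .
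$$

Define $\boldsymbol\Delta_h=\tilde{\boldsymbol u}_h-\hat{\boldsymbol u}_h$ and $\Delta=\max_h\|\boldsymbol\Delta_h\|_{L^4}$. By Assumption 3 and Minkowski's inequality, applied first conditionally on the past, the stacked noise in step $h$ has $L^4$ norm at most $\sigma+\beta\|\tilde{\boldsymbol u}_{h-1}\|_{L^4}$. Nonexpansiveness and (19) then yield

$$
\|\boldsymbol\Delta_h\|_{L^4}^2\le\|\boldsymbol\Delta_{h-1}\|_{L^4}^2+4\mu^2\big(\sigma+\beta(\sqrt5\,v_{i-1}+\Delta)\big)^2 .
$$

Sum over $h$, and use $\mu\le2\tau/H$ and $\beta\le\nu\sqrt H/500$, to get

$$
\Delta\le4\theta\Big(\varsigma+\frac{\sqrt5\,v_{i-1}+\Delta}{500}\Big).
$$

Since $\theta\le1$, this implies $\Delta\le5\theta\varsigma+\gamma v_{i-1}$. By (4) and Lemma 1,

$$
v_i\le(1-2\gamma)v_{i-1}+\Delta\le(1-\gamma)v_{i-1}+5\theta\varsigma .
$$

Thus $v_i\le(1-\gamma)^iD+220\varsigma$, and

$$
\|\tilde{\boldsymbol u}_h\|_{L^4}\le\sqrt5\,v_{i-1}+\Delta\le3v_{i-1}+5\varsigma\le\rho_i .
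$$

This proves the lemma. ∎

## Appendix B: Proof of Lemma 3

Exchanging the order of summation gives $b=\bar h^{-1}\sum_hS_hr^{h-1}$. Since $\sum_hS_h=\bar h$ and $0\le r<1$, we have $b\le1$.

Apply (5) to the nonincreasing sequence $r^{h-1}$. This gives

$$
b\ge\sum_h\pi_hr^{h-1}\ge a=1-\lambda\tau b,
$$

so $b\ge1/(1+\lambda\tau)$.

The definition of $c_j$ gives $c_j\le1/\bar h\le2/H$. Summing the geometric series also gives $c_j\le1/(m\lambda\tau)$. Therefore

$$
\frac{c_j}b\le(1+\lambda\tau)c_j\le\frac2H\Big(1+\min\Big\{\lambda\tau,\frac Hm\Big\}\Big).
$$

Since $\sum_jc_j^2\le b\max_jc_j$, this proves (8).

Next, put $t=1-\operatorname{Re}\zeta\ge0$. Direct multiplication, together with $(1-a)b=\lambda\tau b^2$, gives

$$
|P|^{-2}=b^2+2(1-b)t,\qquad
\operatorname{Re}g=\frac{\lambda\tau b^2+(1-b+a)t}{b^2+2(1-b)t}.
$$

Hence $0<|bP|\le1$. Because $a\ge0$,

$$
\operatorname{Re}g\ge\lambda\tau|bP|^2+\tfrac12\big(1-|bP|^2\big).
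$$

The right side is at least $\lambda\tau|bP|^2$. It is also at least $\min\{\theta,1/2\}\ge\theta/2$. This proves (9). ∎
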